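\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\G{\mathrm{G}}
\newcommand\T{\mathrm{T}}
\newcommand\K{\mathcal{K}}
\newcommand\fe{f_{\mathrm{e}}}
\newcommand\fo{f_{\mathrm{o}}}

\title[A short proof of the product formula]
{Opdam's hypergeometric functions in dimension 1\,:\\
a short proof of the product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anker, Ayadi and Sifi found an explicit product formula for the
eigenfunctions $\G_\lambda^{(\alpha,\beta)}$ of the Dunkl--Cherednik
operator $\T$ on $\R$. We give a short and self--contained proof. Both
sides solve the equation $\T_xH=\T_yH$ with the same initial value, and
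the verification comes down to two integrations by parts on a half--disc.
Neither the product formula nor the addition formula for Jacobi functions
is used. The same computation shows that the best uniform bound for the
total variation of the representing measures is $3$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha\ge\beta\ge-\frac12$ with $\alpha>-\frac12$, and set
\[
\rho=\alpha+\beta+1,\qquad A(x)=|\sinh x|^{2\alpha+1}(\cosh x)^{2\beta+1}.
\]
Denoting by $\fe$ and $\fo$ the even and odd parts of a function $f$ on
$\R$, the Dunkl--Cherednik operator is
\[
\T^{(\alpha,\beta)}f(x)=f'(x)
+\underbrace{\bigl\{(2\alpha+1)\coth x+(2\beta+1)\tanh x\bigr\}}_{A'(x)/A(x)}
\,\fo(x)-\rho\,f(-x).
\]
For $\lambda\in\C$, Opdam's function $\G_\lambda^{(\alpha,\beta)}$ is the
unique smooth solution of
\begin{equation}\label{eigen}
\T^{(\alpha,\beta)}\G_\lambda^{(\alpha,\beta)}
=i\lambda\,\G_\lambda^{(\alpha,\beta)},\qquad
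\G_\lambda^{(\alpha,\beta)}(0)=1.
\end{equation}
In terms of the Jacobi functions
$\varphi_\lambda^{(\alpha,\beta)}(x)={}_2\mathrm{F}_1\bigl(
\frac{\rho+i\lambda}2,\frac{\rho-i\lambda}2;\alpha+1;-\sinh^2x\bigr)$,
it is given by
\begin{equation}\label{Gfunction}
\G_\lambda^{(\alpha,\beta)}(x)=\varphi_\lambda^{(\alpha,\beta)}(x)
+\frac{\rho+i\lambda}{4(\alpha+1)}\,\sinh2x\;
\varphi_\lambda^{(\alpha+1,\beta+1)}(x)
\end{equation}
(see \cite[p.~90]{Op}). These defining facts are all that we shall take
from the literature. We drop the superscripts $(\alpha,\beta)$ when no
confusion can arise.

The main result of Anker, Ayadi and Sifi \cite[Theorems 3.2 and 3.5]{AAS}
is the formula
\begin{equation}\label{product}
\G_\lambda(x)\,\G_\lambda(y)=\int_\R\G_\lambda(z)\,d\mu_{x,y}(z)
\qquad\forall\,x,y\in\R,\ \forall\,\lambda\in\C,
\end{equation}
where $\mu_{x,y}$ is an explicit signed measure with compact support. It
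is the trigonometric counterpart of R\"osler's formula \cite{R} for the
Dunkl kernel. The proof in \cite{AAS}, which is the only one we know of,
treats even, mixed and odd products one at a time. It relies on the
product formula for Jacobi functions \cite{FK1}, for two pairs of
parameters, on a lemma of Ben Salem and Ould Ahmed Salem \cite{BO}, and on
the addition formula for Jacobi functions \cite{FK2}.

In this paper we prove \eqref{product} without any of these results. The
left hand side is the only analytic solution of
\begin{equation}\label{Cauchy}
\T_xH=\T_yH,\qquad H(x,0)=f(x),
\end{equation}
for $f=\G_\lambda$. Thus it is enough to solve \eqref{Cauchy} by an
integral. For even $f$, this takes a single first order identity
(Lemma \ref{key}). For odd $f$, we apply $\T_x+\rho$ to the solution
attached to a primitive of $f$. The kernel of \cite{AAS} then appears by a
change of variables, which is the only step where the cases $\alpha>\beta$
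and $\alpha=\beta$ differ.

Several ingredients are classical. Generalized translations have been
defined by Cauchy problems since Delsarte \cite{D}. The measure $m$ and
the variables $(z,\chi)$ below are those of Flensted-Jensen and
Koornwinder \cite{FK1}. The use of the variables $(a,b)$ goes back to
Bateman's work on the biaxially symmetric potential equation, on which
Koornwinder \cite{K1} based an analytic proof of the product formula for
Jacobi polynomials. Our system \eqref{system} is a first order version of
that equation. In \cite{K2}, Koornwinder went on to derive the addition
formula from the product formula by integration by parts. Let us also
mention Mourou \cite{M}, who studies Cherednik type operators by
transmutation, and Vinogradov \cite{V}, who obtains an integral
representation and the norm bound $2$ for the translations attached to
operators $f\mapsto f'+(A'/A)\fo$.

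Section 2 contains a uniqueness lemma and the two integrations by parts.
The product formula is proved in Section 3. In Section 4, which is a
complement, we show that $\sup_{x,y}\|\mu_{x,y}\|=3$.

\section{Preliminaries}

Unless otherwise stated, we assume from now on that
$\alpha\ge\beta>-\frac12$. Functions may be complex valued.

\begin{lemma}\label{unique}
Let $H$ be a real analytic function on $\R^2$ such that $\T_xH=\T_yH$ for
$xy\ne0$ and $H(x,0)=0$ for all $x$. Then $H=0$.
\end{lemma}

\begin{proof}
If not, there is a least $n\ge1$ such that
$h(x)=\frac1{n!}\,\partial_y^nH(x,0)$ is not identically zero. Fix
$x\ne0$ with $h(x)\ne0$ and let $y\to0$. Then $\T_xH=O(y^n)$ while, as
$A'(y)/A(y)=(2\alpha+1)/y+O(y)$,
\[
\T_yH=\Bigl\{n+(2\alpha+1)\,\frac{1-(-1)^n}2\Bigr\}\,h(x)\,y^{n-1}+O(y^n).
\]
The constant in braces is positive, a contradiction.
\end{proof}

On the half--disc $D=\{w=u+iv:|w|\le1,\ v\ge0\}$ we use two systems of
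coordinates,
\[
w=re^{i\psi}=\cos\theta+is\sin\theta
\qquad(0\le r,s\le1,\ \ 0\le\psi,\theta\le\pi).
\]
They satisfy
\begin{equation}\label{fields}
-\,\partial_\psi=v\,\partial_u-u\,\partial_v,\qquad
-\sin\theta\,\partial_\theta=(1-u^2)\,\partial_u-uv\,\partial_v.
\end{equation}
If $\alpha>\beta$, let
$M_{\alpha,\beta}=\frac{\Gamma(\alpha+1)}
{\sqrt\pi\,\Gamma(\alpha-\beta)\,\Gamma(\beta+1/2)}$ and
\begin{equation}\label{measure}
\begin{aligned}
dm&=2M_{\alpha,\beta}\,(1-|w|^2)^{\alpha-\beta-1}\,v^{2\beta}\,du\,dv\\
&=2M_{\alpha,\beta}\,(1-r^2)^{\alpha-\beta-1}\,r^{2\beta+1}\,dr\;
(\sin\psi)^{2\beta}\,d\psi\\
&=2M_{\alpha,\beta}\,(1-s^2)^{\alpha-\beta-1}\,s^{2\beta}\,ds\;
(\sin\theta)^{2\alpha}\,d\theta.
\end{aligned}
\end{equation}
If $\alpha=\beta$, let
$M_{\alpha,\alpha}=\frac{\Gamma(\alpha+1)}{\sqrt\pi\,\Gamma(\alpha+1/2)}$
and let $dm=M_{\alpha,\alpha}(\sin\psi)^{2\alpha}d\psi$ be carried by the
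half--circle $r=s=1$, where $\psi=\theta$. In both cases $m$ is invariant
under $u\mapsto-u$, and it has mass $1$ by the Beta integral.

\begin{lemma}\label{parts}
If $F$ is smooth in a neighborhood of $D$, then
\begin{align*}
(2\beta+1)\int_DuF\,dm&=-\int_Dv\,\partial_\psi F\,dm,\\
(2\alpha+1)\int_DuF\,dm&=-\int_D\sin\theta\;\partial_\theta F\,dm.
\end{align*}
\end{lemma}

\begin{proof}
Integrate by parts in $\psi$, respectively in $\theta$, using
\[
(2\beta+1)\,u\,(\sin\psi)^{2\beta}=r\,\partial_\psi(\sin\psi)^{2\beta+1},
\qquad
(2\alpha+1)\,u\,(\sin\theta)^{2\alpha}=\partial_\theta(\sin\theta)^{2\alpha+1}.
\]
The boundary terms vanish, since $\alpha\ge\beta>-\frac12$.
\end{proof}

\section{Product formula for $\G_\lambda^{(\alpha,\beta)}$}

We first recall the kernel of \cite{AAS}. For $x,y,z\in\R^*$ and
$\chi\in[0,\pi]$, put
\begin{align*}
g&=1-\cosh^2x-\cosh^2y-\cosh^2z+2\cosh x\cosh y\cosh z\cos\chi,\\
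\sigma^\chi_{x,y,z}&=\frac{\cosh x\cosh y-\cosh z\cos\chi}{\sinh x\sinh y},\\
\kappa^\chi_{x,y,z}&=1-\sigma^\chi_{x,y,z}+\sigma^\chi_{x,z,y}
+\sigma^\chi_{z,y,x}
+\frac\rho{\beta+\frac12}\coth x\coth y\coth z\,(\sin\chi)^2.
\end{align*}
When $\alpha>\beta$, define
\[
\K_{\alpha,\beta}(x,y,z)=M_{\alpha,\beta}\,
|\sinh x\sinh y\sinh z|^{-2\alpha}
\int_0^\pi g_+^{\alpha-\beta-1}\,\kappa^\chi_{x,y,z}\,
(\sin\chi)^{2\beta}\,d\chi
\]
if
\begin{equation}\label{triangle}
\bigl||x|-|y|\bigr|<|z|<|x|+|y|,
\end{equation}
and $\K_{\alpha,\beta}(x,y,z)=0$ otherwise. The power
$g_+^{\alpha-\beta-1}$ is understood to be $0$ where $g\le0$. Finally
\begin{equation}\label{mu}
d\mu_{x,y}(z)=\K_{\alpha,\beta}(x,y,z)\,A(z)\,dz\quad\text{if }xy\ne0,
\qquad\mu_{x,0}=\mu_{0,x}=\delta_x.
\end{equation}

\begin{theorem}\label{main}
Let $\alpha>\beta>-\frac12$. Then \eqref{product} holds, with the measures
\eqref{mu}, for all $x,y\in\R$ and $\lambda\in\C$.
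\end{theorem}

The next three lemmas are valid for $\alpha=\beta$ as well. Write
\[
a=\cosh x\cosh y,\qquad b=\sinh x\sinh y,\qquad\gamma=a+bw,
\]
so that $|\gamma|\ge a-|b|\ge1$ on $D$. Given a real analytic function
$\Phi$ on $(0,+\infty)$, let
\[
U=U_\Phi=\int_D\Phi(|\gamma|^2)\,dm,\qquad
V=V_\Phi=\int_Du\,\Phi(|\gamma|^2)\,dm.
\]
As $D$ is compact, $U$ and $V$ are real analytic in $(a,b)$ for $a>|b|$,
and may be differentiated under the integral sign. As functions of $(x,y)$
they are real analytic on $\R^2$ and symmetric. The change $u\mapsto-u$
shows that $U$ is even and $V$ is odd in $b$, hence in each of the
variables $x$ and $y$.

\begin{lemma}\label{key}
For $x\ne0$, we have
\,$\partial_xV+\dfrac{A'(x)}{A(x)}\,V=\partial_yU$.
\end{lemma}

\begin{proof}
Let $N=|\gamma|^2=a^2+2abu+b^2(u^2+v^2)$. By \eqref{fields},
\begin{align*}
-\,v\,\partial_\psi N&=2abv^2=a\,(\partial_bN-u\,\partial_aN),\\
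-\sin\theta\;\partial_\theta N&=2ab(1-u^2)+2b^2u(1-u^2-v^2)
=b\,(\partial_aN-u\,\partial_bN).
\end{align*}
Hence Lemma \ref{parts}, applied to $F=\Phi(N)$, gives
\begin{equation}\label{system}
\begin{aligned}
(2\beta+1)\,V&=a\,(\partial_bU-\partial_aV)=2ab\int_Dv^2\,\Phi'(N)\,dm,\\
(2\alpha+1)\,V&=b\,(\partial_aU-\partial_bV).
\end{aligned}
\end{equation}
Multiply the first line by $\tanh x$ and the second one by $\coth x$, and
add. Since $a\tanh x=\partial_xa=\partial_yb$ and
$b\coth x=\partial_xb=\partial_ya$, the chain rule yields
$\frac{A'(x)}{A(x)}V=\partial_yU-\partial_xV$.
\end{proof}

Consider now the functions of the form
\begin{equation}\label{class}
f(z)=\Phi(\cosh^2z)+\frac d{dz}\,\Psi(\cosh^2z)
=\Phi(\cosh^2z)+\sinh2z\;\Psi'(\cosh^2z),
\end{equation}
with $\Phi$ and $\Psi$ real analytic on $(0,+\infty)$. By
\eqref{Gfunction}, $\G_\lambda$ is one of them. To such a function we
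attach
\begin{equation}\label{H}
H_f=U_\Phi+V_\Phi+(\partial_x+\partial_y)\,U_\Psi+2\rho\,V_\Psi.
\end{equation}

\begin{lemma}\label{solution}
$H_f$ solves \eqref{Cauchy}. In particular,
$H_{\G_\lambda}(x,y)=\G_\lambda(x)\,\G_\lambda(y)$.
\end{lemma}

\begin{proof}
Let $W=U+V$. Its odd part in $x$ is $V$, and $W(-x,y)=U-V$. By Lemma
\ref{key},
\[
(\T_x+\rho)\,W=(\partial_x+\partial_y)\,U+2\rho\,V.
\]
Both $W$ and the right hand side are symmetric in $x$ and $y$, so
$\T_xW=\T_yW$. Now $H_f=W_\Phi+(\T_x+\rho)W_\Psi$ and $\T_x$ commutes with
$\T_y$, whence $\T_xH_f=\T_yH_f$. At $y=0$ we have $U_\Phi=\Phi(\cosh^2x)$
and $U_\Psi=\Psi(\cosh^2x)$, while $V_\Phi$, $V_\Psi$ and
$\partial_yU_\Psi$ vanish by oddness. Thus $H_f(x,0)=f(x)$. The last claim
follows from \eqref{eigen} and Lemma \ref{unique}, applied to
$H_{\G_\lambda}(x,y)-\G_\lambda(x)\G_\lambda(y)$.
\end{proof}

It remains to identify $H_f(x,y)$ with $\int f\,d\mu_{x,y}$. Let $xy\ne0$.
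For $w\in D\smallsetminus\{\pm1\}$, define $z>0$ and $\chi\in[0,\pi]$ by
\begin{equation}\label{change}
\cosh z\;e^{i\chi}=a+bu+i\,|b|\,v.
\end{equation}
Then $\cosh z=|\gamma|$ lies strictly between $a-|b|$ and $a+|b|$, which
is \eqref{triangle}. Derivatives of $z$ will be taken with $w$ fixed.

\begin{lemma}\label{integral}
For $xy\ne0$ and $f$ as in \eqref{class}, we have
\begin{equation}\label{Hintegral}
H_f(x,y)=\int_D\bigl\{(1+u)\,\fe(z)+q\,\fo(z)\bigr\}\,dm
=\frac12\sum_\pm\int_D(1+u\pm q)\,f(\pm z)\,dm,
\end{equation}
where
\[
q=\partial_xz+\partial_yz+\frac\rho{2\beta+1}\,\frac{4abv^2}{\sinh2z}.
\]
Moreover $1+u\pm q=\kappa^\chi_{x,y,\pm z}$. We have $|\partial_xz|\le1$
and $|\partial_yz|\le1$, and $q$ is a bounded function of $w$.
\end{lemma}

\begin{proof}
As $\Phi(|\gamma|^2)=\fe(z)$ and $\Psi'(|\gamma|^2)=\fo(z)/\sinh2z$,
formula \eqref{Hintegral} is just \eqref{H}, with $V_\Psi$ expressed by
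the first line of \eqref{system}.

By \eqref{change}, $u=-\sigma^\chi_{x,y,z}$, and the last term of $q$ is
the last term of $\kappa^\chi_{x,y,z}$. Next, multiply the identity
$\sinh x\;\partial_x\gamma=\gamma\cosh x-\cosh y$ by $\overline\gamma$ and
take real parts:
\[
\sinh x\cosh z\sinh z\;\partial_xz=\cosh x\cosh^2z-\cosh y\cosh z\cos\chi.
\]
Thus $\partial_xz=\sigma^\chi_{x,z,y}$, and likewise
$\partial_yz=\sigma^\chi_{z,y,x}$. The expression found for $u$ is even in
$z$ and those found for the three terms of $q$ are odd, so
$1+u\pm q=\kappa^\chi_{x,y,\pm z}$.

Finally, the definition of $g$ can be rewritten as
\begin{equation}\label{g}
(\cosh x\cosh y-\cosh z\cos\chi)^2+(\cosh z\sin\chi)^2
=\sinh^2x\,\sinh^2y-g.
\end{equation}
Hence $g=b^2(1-|w|^2)\ge0$. Since $g$ is symmetric in $x,y,z$, we may
permute these variables in \eqref{g}. This gives
$|\sigma^\chi_{x,z,y}|\le1$, $|\sigma^\chi_{z,y,x}|\le1$ and
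$\sin\chi\le|\sinh x|\sinh z$. The last inequality shows that
$\coth z\,\sin\chi$ is bounded on $D$, and so is $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $xy=0$ is trivial. Otherwise, by \eqref{g}, the change of
variables \eqref{change} maps the interior of $D$ bijectively onto
$\{z>0,\ 0<\chi<\pi,\ g>0\}$, with
\[
1-|w|^2=b^{-2}g,\qquad v=|b|^{-1}\cosh z\sin\chi,\qquad
du\,dv=b^{-2}\cosh z\sinh z\,dz\,d\chi.
\]
Therefore \eqref{measure} becomes
\[
dm=2M_{\alpha,\beta}\,|\sinh x\sinh y\sinh z|^{-2\alpha}\,
g_+^{\alpha-\beta-1}\,(\sin\chi)^{2\beta}\,d\chi\;A(z)\,dz.
\]
Insert this in \eqref{Hintegral}, where the integrands are bounded. By
Fubini's theorem, $\mu_{x,y}$ is a finite measure and
$H_f(x,y)=\int_\R f\,d\mu_{x,y}$. Take $f=\G_\lambda$ and use Lemma
\ref{solution}.
\end{proof}

When $\alpha=\beta$, the kernel is elementary. Put
\begin{align*}
S&=\sinh2x\,\sinh2y\,\sinh2z,\\
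P&=\sinh(x+y+z)\sinh(-x+y+z)\sinh(x-y+z),\\
Q&=P\,\sinh(x+y-z),
\end{align*}
and define
\[
\K_{\alpha,\alpha}(x,y,z)=2^{4\alpha+2}M_{\alpha,\alpha}\;e^{x+y-z}\;
\frac{Q^{\alpha-1/2}}{|S|^{2\alpha}}\;\frac PS
\]
if \eqref{triangle} holds, and $\K_{\alpha,\alpha}(x,y,z)=0$ otherwise.

\begin{theorem}\label{equal}
Let $\alpha=\beta>-\frac12$. Then \eqref{product} holds, with the measures
\eqref{mu}, for all $x,y\in\R$ and $\lambda\in\C$.
\end{theorem}

\begin{proof}
Again we only have to change variables in \eqref{Hintegral}, for $xy\ne0$.
Now $|w|=1$ and $4ab=\sinh2x\sinh2y$, so
\begin{equation}\label{cosine}
\cosh2z=2|\gamma|^2-1=\cosh2x\cosh2y+u\,\sinh2x\sinh2y.
\end{equation}
Thus $u\in(-1,1)$ corresponds bijectively to $z>0$ satisfying
\eqref{triangle}, and
\begin{align*}
4ab\,(1+u)&=\cosh2z-\cosh2(x-y)=2\sinh(-x+y+z)\sinh(x-y+z),\\
4ab\,(1-u)&=\cosh2(x+y)-\cosh2z=2\sinh(x+y+z)\sinh(x+y-z).
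\end{align*}
Differentiating \eqref{cosine} gives
$\sinh2z\,(\partial_xz+\partial_yz)=(1+u)\sinh2(x+y)$. As $\rho=2\beta+1$
and $v^2=(1+u)(1-u)$, we get
$q\,\sinh2z=(1+u)\bigl(e^{2(x+y)}-\cosh2z\bigr)$. Hence
\[
1+u+q=(1+u)\,\frac{e^{2(x+y)}-e^{-2z}}{\sinh2z}=4\,e^{x+y-z}\,\frac PS\,,
\]
and $1+u-q$ is the same expression at $-z$. Moreover $1-u^2=4Q/(4ab)^2$,
so that
\[
dm=M_{\alpha,\alpha}\,(1-u^2)^{\alpha-1/2}\,|du|
=2^{4\alpha+1}M_{\alpha,\alpha}\,\frac{Q^{\alpha-1/2}}{|S|^{2\alpha}}\,
A(z)\,dz.
\]
This density is even in $z$. Thus \eqref{Hintegral} reads
$H_f(x,y)=\int_\R f\,d\mu_{x,y}$, and Lemma \ref{solution} concludes the
proof.
\end{proof}

\begin{remark}\label{limit}
{\rm The remaining case $\alpha>\beta=-\frac12$ is a rescaling of Theorem
\ref{equal}. Indeed
$\T^{(\alpha,\alpha)}[f(2\,\cdot)]=2\,[\T^{(\alpha,-1/2)}f](2\,\cdot)$,
whence
$\G_\lambda^{(\alpha,-1/2)}(2x)=\G_{2\lambda}^{(\alpha,\alpha)}(x)$. So
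\eqref{product} holds if $\mu_{x,y}^{(\alpha,-1/2)}$ is defined as the
image of $\mu_{x/2,\,y/2}^{(\alpha,\alpha)}$ under $z\mapsto2z$.}
\end{remark}

\begin{remark}
{\rm The part of \eqref{H} which is even in both $x$ and $y$ is $U_\Phi$.
Hence Lemma \ref{solution} contains the product formula
$\varphi_\lambda(x)\varphi_\lambda(y)=\int_D\varphi_\lambda(z)\,dm$ of
\cite{FK1}.}
\end{remark}

\section{A sharp bound for generalized translations}

Lemma \ref{key} also determines the best uniform bound for the
translations $f\mapsto\int f\,d\mu_{x,y}$ on bounded functions.

\begin{theorem}\label{bound}
For all $\alpha\ge\beta\ge-\frac12$ with $\alpha>-\frac12$, the total
variation of $\mu_{x,y}$ satisfies
\,$\sup_{x,y\in\R}\|\mu_{x,y}\|=3$.
\end{theorem}

\begin{proof}
By Remark \ref{limit}, we may assume that $\beta>-\frac12$. On
$(0,+\infty)$, the ratio $A'/A$ is at least $2\rho$, because
$\alpha\ge\beta$ and $\coth+\tanh\ge2$, and it tends to $2\rho$ at
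infinity. Hence the odd function
\[
E(y)=\frac{2\rho}{A(y)}\int_0^yA(t)\,dt
\]
satisfies $|E|\le1$ and tends to $1$ as $y\to+\infty$.

For the upper bound, let $xy\ne0$ and $J=[-|x|-|y|,|x|+|y|]$. Real
polynomials in $e^{\pm2z}$ are of the form \eqref{class} and are uniformly
dense among real continuous functions on $J$. So it suffices to prove
$|H_f(x,y)|\le3$ for such a polynomial $f$ with $|f|\le1$ on $J$. Then
$|\fe|+|\fo|\le1$ on $J$ and, by Lemma \ref{integral},
\[
\bigl|U_\Phi+V_\Phi+(\partial_x+\partial_y)U_\Psi\bigr|
\le\int_D2\,\bigl\{|\fe(z)|+|\fo(z)|\bigr\}\,dm\le2.
\]
Similarly $|\partial_xU_\Psi(x,t)|\le1$ for $0<|t|\le|y|$. Lemma
\ref{key}, with the variables exchanged, says that
$\partial_t[A(t)V_\Psi(x,t)]=A(t)\,\partial_xU_\Psi(x,t)$. Integrating
from $0$ to $y$, we get $2\rho\,|V_\Psi(x,y)|\le|E(y)|\le1$. Thus
$|H_f(x,y)|\le3$.

For the lower bound, \eqref{Gfunction} shows that $\G_{i\rho}=1$ and that
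$\G_{-i\rho}$ has even part $1$. By \eqref{eigen}, the odd part $h$ of
$\G_{-i\rho}$ solves $(Ah)'=2\rho A$, so $h=E$. The product formula for
$\lambda=\pm i\rho$ now gives
\[
\|\mu_{x,y}\|\ge\int_\R E\,d\mu_{x,y}
=\bigl(1+E(x)\bigr)\bigl(1+E(y)\bigr)-1,
\]
which tends to $3$ as $x,y\to+\infty$.
\end{proof}

\begin{remark}
{\rm For $\alpha>\beta>-\frac12$, this improves the bound
$4+\frac{\Gamma(\alpha+1)\,\Gamma(\beta+1/2)}
{\Gamma(\alpha+1/2)\,\Gamma(\beta+1)}$ of \cite[Theorem 3.8(iii)]{AAS}.
For $\alpha=\beta$, it shows that the constant $\frac52$ stated in
\cite[Theorem 3.8(iv)]{AAS} has to be replaced by $3$. This is easily seen
when $\alpha=\beta=0$, where $\G_{-i}(x)=1+\tanh x$.}
\end{remark}

\end{document}
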